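\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Mathieu Moonshine from complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gannon proved that the coefficients of the twined K3 elliptic genera are characters of $M_{24}$. The necessary congruences were verified one at a time. We show where they come from. For every $g\in M_{24}$, the $n$th head character is a finite sum of values of the graded trace of $g$ on 24 free fermions, taken at Heegner points of discriminant $1-8n$. We then prove a general theorem by which this operation carries Moonshine in weight 0 to Moonshine in weight $1/2$. It allows arbitrary Sylow subgroups at the prime 2, and Sylow subgroups of prime order at odd primes. For $M_{24}$ its hypothesis is supplied by the Golay code. The theorem accounts for all but one of the congruences of Mathieu Moonshine, for the evenness of the multiplicities, and for the special role of the discriminants $-7,-15,-23$. On 2-groups, the property of the Golay code that we use is also necessary.
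\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

When the elliptic genus of a K3 surface is expanded in $N=4$ superconformal characters, the massive ones occur with multiplicities $90,462,1540,\ldots$. Eguchi, Ooguri and Tachikawa \cite{EOT} recognised these as dimensions of representations of $M_{24}$. The twining genera of \cite{Ch,GHV,EH} refine the $n$th multiplicity to a class function $H_n$, the \emph{head character}, in such a way that $q^{-1/8}(-2+\sum_{n\ge1}H_n(g)q^n)$ is mock modular of weight $1/2$. Gannon \cite{Ga} proved that every $H_n$ is a character.

That left the question of why it is true. The twining genera were found class by class. The congruences between them, with moduli as large as $2^{10}$, were checked using Sturm's bound, as were those of Umbral Moonshine \cite{DGO}. The module constructions of \cite{DM2,Be} reach only proper subgroups of $M_{24}$. The recent uniform formula of Pavlovic and Zwegers \cite{PZ} covers the elements of order less than 10.

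This paper derives the $H_n$ from two elementary representations of $M_{24}$. The first is the Fock space of 24 free fermions. If $g$ has cycles of lengths $\ell_1,\ldots,\ell_{k(g)}$ on 24 points, its graded supertrace there is
\begin{equation}\label{tg}
t_g(\tau)=q^{-1}\prod_{j\ge1\ \mathrm{odd}}\det(1-q^jg)=\prod_{i=1}^{k(g)}\frac{\eta(\ell_i\tau)}{\eta(2\ell_i\tau)}\,.
\end{equation}
The second is the permutation representation on the 4096 words of the Golay code $\mathcal G$, with character $|\mathcal G^g|$. Let $N$ be the order of $g$ and $h$ the length of its shortest cycle. Put $m=\gcd(h,3)$ and $L=2Nh/m^2$, and let $\omega$ be the number of odd primes dividing $L$.

\medskip\noindent\textbf{Theorem A.} \textit{For every $g\in M_{24}$ and $n\ge1$, with $D=1-8n$,}
\begin{equation}\label{main}
H_n(g)=\Big(\frac Dm\Big)\frac{2^{1-\omega}}{\sqrt D}\sum_Q\left(t_g(\tau_Q)-\frac{|\mathcal G^g|}{t_g(\tau_Q)}\right),\qquad \tau_Q=\frac{-B+\sqrt D}{2mA}\,.
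\end{equation}
\textit{Here $Q=[A,B,C]$ runs over the finitely many $\Gamma_0(L)$-classes of positive definite integral forms of discriminant $D$ with $L\mid A$ and $B\equiv1\pmod4$. Representatives are chosen with $m\mid B$. If $m=3$ divides $D$, the right side means 0.}\medskip

For $n=1$ and $g$ in class 1A, 2A, 2B or 3B there is a single form. With $\varpi=(1+\sqrt{-7})/2$, the values $t_g(\tau_Q)$ are respectively
$$\varpi^{12}=\tfrac{-47+45\sqrt{-7}}2,\quad \varpi^8=\tfrac{-31-3\sqrt{-7}}2,\quad \varpi^6=\tfrac{9+5\sqrt{-7}}2,\quad \varpi^4=\tfrac{1-3\sqrt{-7}}2 .$$
These give $H_1(g)=90,-6,10,6$, the values of $45\oplus\overline{45}$.

Our main result is that expressions like \eqref{main} satisfy the congruences of a character for a general reason. Let $\cO_p$ be the ring of integers of $\overline\Q_p$. Let $g$ be an element of order prime to $p$ in a finite group $G$, and $P$ a Sylow $p$-subgroup of $C_G(g)$. A class function $c$ satisfies \emph{Brauer's condition at $(p,g)$} if $z\mapsto c(gz)$ is an $\cO_p$-linear combination of characters of $P$. Suppose $c(g)$ is rational and depends only on the conjugacy class of $\langle g\rangle$. Then by Brauer's theorem \cite[\S11.1]{Se}, $c$ is a virtual character exactly when all these conditions hold.

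In Section 2 we define \emph{two-sided modules}. Up to conditions on the levels, these are graded virtual $G$-modules whose traces $T_g$ are modular functions, and whose Fricke transforms $T_g^*$ are again the traces of a graded virtual module. We also define $\Lambda_D(T_g)$, which is the right side of \eqref{main} with summand $(T_g-T_g^*)(\tau_Q)$.

\medskip\noindent\textbf{Theorem B.} \textit{Let $(T_g)$ be a two-sided module for a finite group $G$, and let $D=1-8n<0$. Then $g\mapsto\Lambda_D(T_g)$ is an integer-valued class function. It satisfies Brauer's condition at every pair $(2,g)$, and at every pair $(p,g)$ with $p^2\nmid|C_G(g)|$. In particular, it is a virtual character whenever the odd part of $|G|$ is squarefree.}

\textit{Write $\Q(\sqrt D)=\Q(\sqrt{-d})$ with $d$ squarefree. If $G$ has no element of order $d$, the same statements hold for $\frac12\Lambda_D(T_g)$.}\medskip

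The Fricke transform of $t_g$ is $2^{k(g)/2}/t_g$. So the fermions form a two-sided module precisely when $2^{k(g)/2}$ is a virtual character. For $M_{24}$ it is one, because $2^{k(g)/2}=|\mathcal G^g|$. Theorem B then settles 21 of the 22 pairs $(p,g)$ treated in \cite{Ga}, including all those at the prime 2, without computing a Fourier coefficient. Its last clause explains why the $H_n$ are usually twice a character. The exceptional $d$ are the element orders congruent to 7 modulo 8, namely $7,15,23$.

The use made of the Golay code is unavoidable. Since $H_n(g)$ depends only on the cycle shape of $g$, the following statement makes sense.

\medskip\noindent\textbf{Theorem C.} \textit{Let $P<S_{24}$ be a 2-group all of whose cycle shapes occur in $M_{24}$. The following are equivalent:}
\begin{itemize}
\item[(i)] \textit{every $\frac12H_n$ is a virtual character of $P$;}
\item[(ii)] \textit{$\frac12H_1$ is a virtual character of $P$;}
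\item[(iii)] \textit{$g\mapsto2^{k(g)/2}$ is a virtual character of $P$.}
\end{itemize}

The proof of Theorem B has two parts. Since $D\equiv1\pmod 8$, the elliptic curves in \eqref{main} are ordinary at 2. Evaluation at their canonical subgroups preserves 2-adic congruences between $q$-expansions, and this handles a Sylow 2-subgroup of any size at once. At an odd prime the curves may be supersingular, and $\sqrt D$ need not be a unit. There we recognise $1/\sqrt D$ as the denominator in a holomorphic Lefschetz formula, which turns the sum into a residue.

Traces of singular moduli were related to half-integral weight by Zagier \cite{Za}. The version relevant here is the Millson theta lift \cite{AS,BS}. For $g=1$, Theorem A goes back to Ono, Rolen and Trebat-Leder \cite{ORT}, and Cheng and Duncan \cite{CD2} extended it to the identity element in every case of Umbral Moonshine. For classes meeting $M_{23}$, the $t_g$ are among the eta quotients of \cite{CD2}, and Theorem A is close to what their work gives in combination with the multiplicative relations of \cite{CDH}. What we add there are the fixed-point-free classes, and the observation that the $t_g$ together form one two-sided module. The $t_g$ themselves are familiar from \cite{CN,DM1}. Duncan, Harvey and Rayhaun \cite{DHR} pass from modules in weight $1/2$ to modules in weight 0, and raise the problem of going back by traces of singular moduli. Theorem B goes in that direction. Deformation theory was applied to congruences for such traces by Edixhoven \cite{Ed}, and Aricheta \cite{Ar} connected supersingular curves with Umbral Moonshine.

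The limits of these results should be clear. We do not construct a vertex algebra, and we have nothing to add on positivity. One congruence modulo 27, at the pair $(3,1\mathrm A)$, lies outside Theorem B and still rests on the direct check in \cite{Ga}.

\section{Mathieu Moonshine and Heegner points: Review}

Write $e(x)=\exp(2\pi ix)$ and $q=e(\tau)$. For odd $B$ put $\chi(B)=(-1)^{(B-1)/2}$. Throughout, $D=1-8n<0$ and $\sqrt D=i\sqrt{|D|}$.

\medskip
\centerline{\textbf{Table 1.} Cycle shapes in $M_{24}$}
{\small$$\begin{array}{lll|lll|lll}
g&\text{shape}&L,m&g&\text{shape}&L,m&g&\text{shape}&L,m\\\hline
\mathrm{1A}&1^{24}&2,1&\mathrm{4C}&4^6&32,1&\mathrm{11A}&1^211^2&22,1\\
\mathrm{2A}&1^82^8&4,1&\mathrm{5A}&1^45^4&10,1&\mathrm{12A}&2\cdot4\cdot6\cdot12&48,1\\
\mathrm{2B}&2^{12}&8,1&\mathrm{6A}&1^22^23^26^2&12,1&\mathrm{12B}&12^2&32,3\\
\mathrm{3A}&1^63^6&6,1&\mathrm{6B}&6^4&8,3&\mathrm{14AB}&1\cdot2\cdot7\cdot14&28,1\\
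\mathrm{3B}&3^8&2,3&\mathrm{7AB}&1^37^3&14,1&\mathrm{15AB}&1\cdot3\cdot5\cdot15&30,1\\
\mathrm{4A}&2^44^4&16,1&\mathrm{8A}&1^22\cdot4\cdot8^2&16,1&\mathrm{21AB}&3\cdot21&14,3\\
\mathrm{4B}&1^42^24^4&8,1&\mathrm{10A}&2^210^2&40,1&\mathrm{23AB}&1\cdot23&46,1
\end{array}$$}

In every case $h\mid12$, and the shape is invariant under $\ell\mapsto Nh/\ell$. The permutation character on $\mathcal G$ is $5+3\rho_1+3\rho_4+2\rho_6+\rho_9+\rho_{11}$ (see \cite{Atl}; the labels are those of \cite[Table 1]{Ga}). Its values are
\begin{equation}\label{golay}
|\mathcal G^g|=2^{k(g)/2}.
\end{equation}

The only fact about $H_n$ needed for Theorem A is its convergent Rademacher series, due to Cheng and Duncan \cite{CD}. After the evaluation of the Kloosterman sums in \cite[Lemma 4]{Ga}, it reads
\begin{equation}\label{rad}
H_n(g)=\frac4{\sqrt D}\sum_{c=1}^\infty K_c\sinh\frac{\pi\sqrt{|D|}}{2Nc},\qquad
K_c=\!\!\!\sum_{\substack{B\bmod4Nc\\B^2\equiv D+8c^2N/h\ (8Nc)}}\!\!\!\chi(B)\,e\Big(\frac B{4Nc}\Big).
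\end{equation}
(The sign $\chi(B)$ is present in the proof of that lemma, although it is omitted from the statement in the preprint.)

Let $\kappa$ be the cubic character of $\mathrm{SL}_2(\Z)$ by which $\eta^8$ transforms. Its kernel is the preimage of the quaternion group in $\mathrm{SL}_2(\F_3)$, which is generated by $\mat0{-1}10$ and $\mat111{-1}$. If $3\nmid\ell$, then $\eta(\ell\tau)^8$ transforms under $\Gamma_0(\ell)$ by $\kappa^\ell$.

\medskip\noindent\textbf{Definition.} Let $L$ be even with squarefree odd part, and let $m\in\{1,3\}$ be prime to $L$. A weakly holomorphic modular function $T\in\Z((q))$ has \emph{type $(L,m)$} if
\begin{itemize}
\item it is invariant under $\Gamma_0(m^2L)$ and under the Atkin--Lehner involutions $W_p$ for the odd primes $p\mid L$;
\item when $m=3$, the function $T(\tau/3)$ transforms under $\Gamma_0(L)$ by $\kappa$ or $\kappa^{-1}$.
\end{itemize}
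Its \emph{Fricke transform} is $T^*(\tau)=T(-1/m^2L\tau)$.

A \emph{two-sided module} for a finite group $G$ assigns to each $g\in G$ a function $T_g$ of some type $(L_g,m_g)$, such that
\begin{itemize}
\item $m_gL_g$ has the same odd part as the order of $g$, and $m_g$ depends only on the conjugacy class of the Sylow 3-subgroup of $\langle g\rangle$;
\item each Fourier coefficient of $T_g$, and each one of $T^*_g$, is a virtual character of $G$.
\end{itemize}

\noindent\textbf{Lemma 1.} \textit{Let $g\in M_{24}$. Put $M=2N/h$ and $r(\tau)=t_g(\tau/h)=q^{-1/h}+\cdots$.}

\noindent\textbf{(a)} \textit{The function $r^h$ is a Hauptmodul for the group $\Gamma^+$ generated by $\Gamma_0(M)$ and the $W_p$ for odd $p\mid M$.}

\noindent\textbf{(b)} \textit{The function $t_g$ has type $(L,m)$, and $t_g^*=2^{k(g)/2}/t_g$. The $t_g$ form a two-sided module for $M_{24}$.}

\medskip\noindent\textit{Proof.} Part (a), and the invariance of $t_g$ under $\Gamma_0(2Nh)$ and the $W_p$, are in \cite{CN}. Indeed, up to an additive constant $t_g$ is the eta quotient listed there for the symbol $2N|h$ extended by its odd Atkin--Lehner involutions.

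If $m=3$, the eighth power of $t_g(\tau/3)$ transforms under $\Gamma_0(L)$ by a power of $\kappa$. Its cube is $t_{g^3}$, which is invariant. It begins with $q^{-1/3}$, so it transforms by $\kappa^{-1}$.

The function $u(\tau)=\eta(\tau)/\eta(2\tau)$ satisfies $u(-1/2\tau)=\sqrt2/u(\tau)$. With the symmetry $\ell\mapsto Nh/\ell$, this gives the formula for $t_g^*$. By \eqref{tg}, the coefficients of $t_g$ and of $1/t_g$ are virtual characters. By \eqref{golay}, so are those of $t_g^*$. The conditions on $L$ and $m$ are visible in Table 1. \hfill\textbf{QED to Lemma 1}\medskip

Let $\cQ_{D,L}$ be the set of positive definite integral forms $Q=[A,B,C]$ of discriminant $D$ with $L\mid A$, primitive or not. Put $\alpha_Q=(-B+\sqrt D)/2A$. For $T$ of type $(L,m)$ define
\begin{equation}\label{lift}
\Lambda_D(T)=\Big(\frac Dm\Big)\frac{2^{1-\omega}}{\sqrt D}\sum_{Q\in\cQ_{D,L}/\Gamma_0(L)}\chi(B)\,T(\alpha_Q/m).
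\end{equation}
As before, $\omega$ counts the odd primes dividing $L$. For $m=3$ the value is 0 if $3\mid D$. Otherwise we use representatives with $3\mid B$. These exist because $\Gamma_0(L)$ maps onto $\mathrm{SL}_2(\F_3)$. The choice does not matter, because a matrix in $\mathrm{SL}_2(\F_3)$ taking one nondegenerate diagonal form to another lies in the quaternion group.

By \cite{AS}, the series $\sum_D\Lambda_D(T)q^{-D/8}$ is mock modular of weight $1/2$ once a polar part is added. We shall not use this.

The map $[A,B,C]\mapsto[LC,-B,A/L]$ sends $\alpha_Q$ to $-1/L\alpha_Q$ and reverses $\chi(B)$. Hence
\begin{equation}\label{lift2}
\Lambda_D(T)=\Big(\frac Dm\Big)\frac{2^{1-\omega}}{\sqrt D}\sum_{Q:\ B\equiv1\ (4)}(T-T^*)(\alpha_Q/m).
\end{equation}
So Theorem A is the statement $H_n(g)=\Lambda_D(t_g)$.

We also need \eqref{lift} in terms of elliptic curves. A \emph{Heegner triple} of level $L$ and discriminant $D$ consists of an elliptic curve $E$, a cyclic subgroup $Z$ of order $L$, and an endomorphism $\delta$ with $\delta^2=D$. We require that $(\delta-1)/2$ be an endomorphism which preserves $Z$ and kills $Z[2]$. Let $\delta_E$ be the scalar by which $\delta$ acts on $\mathrm{Lie}(E)$.

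Over $\C$, isomorphism classes of triples correspond to $\cQ_{D,L}/\Gamma_0(L)$ by
$$E=\C/(\Z+\Z\alpha_Q),\qquad Z=\langle1/L\rangle,\qquad\delta=\chi(B)\sqrt D .$$
For $3\nmid D$, the condition $3\mid B$ says that $\delta$ exchanges the subgroups $\langle1/3\rangle$ and $\langle\alpha_Q/3\rangle$. These two subgroups and $(E,Z)$ define the point $\alpha_Q/3$ of $Y_0(9L)$. Thus
\begin{equation}\label{lift3}
\Lambda_D(T)=\Big(\frac Dm\Big)\,2^{1-\omega}\sum_{(E,Z,\delta)}\frac{T(E,Z,\delta)}{\delta_E}\,.
\end{equation}
We record three consequences.

\smallskip\noindent(H1) The sum \eqref{lift3} is Galois invariant, so $\Lambda_D(T)\in\Q$.

\smallskip\noindent(H2) The only automorphisms of $(E,\delta)$, in any characteristic, are $\pm1$. Indeed they lie in $\Q(\delta)$, and 2 splits in that field.

\smallskip\noindent(H3) In characteristic 0 we have $E[2^\infty]=E^+\oplus E^-$, with each summand isomorphic to $\Q_2/\Z_2$. Here $(\delta-1)/2$ acts by a non-unit on $E^+$ and by a unit on $E^-$. The 2-part of $Z$ must be $E^+[2^a]$. So replacing $L$ by $2L$ changes neither the set of triples nor $\Lambda_D(T)$. Also $E\mapsto E/E^+[2]$ permutes the triples, with inverse $E\mapsto E/E^-[2]$.

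\section{The head characters as singular moduli}

In this section we prove Theorem A. The method is to unfold a Poincar\'e series, as in \cite{BJO,Du}. The quadratic forms which appear are those that Gannon used to estimate \eqref{rad}.

Fix $g$, and keep the notation of Lemma 1. Write $h=mh_2$ with $h_2\in\{1,2,4\}$, so that $L=Mh_2^2$. By Lemma 1(a), $r$ transforms under $\Gamma^+$ by a character $\mu$ of order $h$. Let $\Gamma^*$ be its kernel and $\Gamma'=\Gamma^*\cap\Gamma_0(M)$. Put $\sigma=\mat1101$, so that $\mu(\sigma)=e(-1/h)$. Then $\sigma$ generates both $\Gamma^+/\Gamma^*$ and $\Gamma_0(M)/\Gamma'$. It follows that $[\Gamma^*:\Gamma']=2^\omega$, and that the only pole of $r$ modulo $\Gamma^*$ is the cusp $\infty$, of width $h$.

Call a form $[Mc,B,C]\in\cQ_{D,M}$ \emph{good} if $C\equiv c\pmod h$.

\medskip\noindent\textbf{Lemma 2. (a)} \textit{The group $\Gamma^*$ preserves the set of good forms and the sign $\chi(B)$.}

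\noindent\textbf{(b)} \textit{Summing over $\Gamma'$-classes of good forms,}
$$\frac{2^{1-\omega}}{\sqrt D}\sum_Q\chi(B)\,r(\alpha_Q)=\Lambda_D(t_g).$$

\noindent\textit{Proof.} (a) Factor $\mu=\mu_2\mu_3$ on $\Gamma_0(M)$ into characters of orders $h_2$ and $m$. For $Q=[A,B,C]$ with $A=Mc$, put
$$\nu(Q)=(C-c)(A+B)\in\Z/h_2\Z .$$
As $A+B$ is odd, $\nu(Q)=0$ exactly when $C\equiv c\pmod{h_2}$.

The group $\Gamma_0(M)$ is generated by $\sigma$, by $\sigma'=\mat10M1$, and by the matrices $\mat ab{Mb'}{a'}$ with $h_2\mid b,b'$. Matrices of the last kind preserve $\nu$. They also lie in the kernel of $\mu_2$, because $r(h_2\tau)^m=t_{g^m}(\tau)$ is invariant under $\Gamma_0(L)$. The other two generators act on $(c,B,C)$ by
$$\sigma:\ (c,\ B+2A,\ A+B+C),\qquad \sigma':\ (c+B+MC,\ B+2MC,\ C).$$
Each raises $\nu$ by 1; here one uses that $M=2$ when $h_2=4$. Moreover $\mu(\sigma')=\mu(\sigma)$, because $r(-1/M\tau)\,r(\tau)$ is constant. Therefore
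$$\mu_2(\gamma)=\mu_2(\sigma)^{\nu(Q\circ\gamma)-\nu(Q)}\qquad(\gamma\in\Gamma_0(M)),$$
and $\Gamma'$ preserves $\nu$.

If $m=3$ then $M=2$ or $14$, and the condition modulo 3 reads $A+C\equiv0$. The function $r^8$ transforms by a power of $\kappa$, so $\mu_3=\kappa^{\pm1}$. Both generators of the quaternion group multiply $A+C$ by $\pm1$. Hence $\Gamma'$ preserves the good forms.

Finally, $\Gamma^*$ is generated by $\Gamma'$ and by matrices $w=\mat{pa}b{Mb'}{pa'}$ of determinant $p$ with $h\mid b,b'$. These are the conjugates of the $W_p$ which fix $t_g$. Since $a^2\equiv a'^2\equiv1\pmod h$, the map $Q\mapsto p^{-1}Q\circ w$ multiplies both $c$ and $C$ by $p$ modulo $h$. All of these transformations fix $B$ modulo 4.

\smallskip
(b) To $Q=[La,B,C]\in\cQ_{D,L}$ attach $Q_0=[Mh_2a,B,h_2C]$. This replaces $E$ by $E/E^+[h_2]$. By (H3) it is therefore a bijection from $\cQ_{D,L}/\Gamma_0(L)$ to $\cQ_{D,M}/\Gamma_0(M)$. Also $r(\alpha_{Q_0})=t_g(\alpha_Q/m)$.

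By (H2), the $\Gamma'$-classes within the class of $Q_0$ are represented by $Q_j=Q_0\circ\sigma^j$ for $j$ modulo $h$. We have $\nu(Q_j)=j$ and $r(\alpha_{Q_j})=e(j/h)\,r(\alpha_{Q_0})$. So we must show that the sum of $e(j/h)$ over the good $Q_j$ is $(\frac Dm)$. For $m=1$ only $Q_0$ is good. For $m=3$ the candidates are $j=0,\pm h_2$.

If $3\nmid D$, we have chosen $Q_0\equiv[A_0,0,C_0]\pmod3$, with $A_0C_0\equiv-D$. Then $Q_j$ is good when $A_0+C_0+j^2A_0\equiv0$, that is, when $j^2\equiv D-1\pmod3$. The sum is 1 for $D\equiv1$ and $-1$ for $D\equiv2$.

If $3\mid D$, a good form has $A^2+B^2\equiv0$, so it vanishes modulo 3. Then all three candidates are good or none is, and the sum is 0. \hfill\textbf{QED to Lemma 2}

\medskip\noindent\textit{Proof of Theorem A.} Put $\phi_s(x+iy)=2\pi\sqrt y\,I_{s-1/2}(2\pi y)\,e(-x)$ and
$$F(\tau,s)=\sum_{\gamma\in\pm\langle\sigma^h\rangle\backslash\Gamma'}\phi_s(\gamma\tau/h).$$
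This is Niebur's Poincar\'e series \cite{Ni,He}. It converges absolutely for $s>1$. As $s\to1$ it tends to a harmonic function $F(\tau)$, which is $q^{-1/h}+O(1)$ at $\infty$ and bounded at the other cusps.

A form $[Mc,B,C]$ is good exactly when $B^2\equiv D+8c^2N/h\pmod{8Nc}$. The matrix $\sigma^h$ shifts $B$ by $4Nc$. So unfolding the sum over $\Gamma'$-classes of good forms gives, for $s>1$,
$$\sum_Q\chi(B)F(\alpha_Q,s)=\sum_{c\ge1}K_c\cdot2\pi\sqrt{y_c}\,I_{s-1/2}(2\pi y_c),\qquad y_c=\frac{\sqrt{|D|}}{4Nc}\,.$$
The factor multiplying $K_c$ is $b(s)c^{-s}+O(c^{-s-2})$ uniformly for $1\le s\le2$, with $b$ continuous and nonzero. Also $K_c=O(c)$. At $s=1$ the factor is $2\sinh(2\pi y_c)$, so the series converges there by \eqref{rad}. By Abel's theorem for the Dirichlet series $\sum K_cc^{-s}$ we may let $s\to1$, which gives
$$H_n(g)=\frac2{\sqrt D}\sum_Q\chi(B)F(\alpha_Q).$$

By Lemma 2(a) we may replace $F$ here by $2^{-\omega}\sum_{w\in\Gamma'\backslash\Gamma^*}F\circ w$. The difference between $\sum_wF\circ w$ and $r$ is a bounded harmonic function modulo $\Gamma^*$, hence a constant. Constants contribute nothing, because $B\mapsto-B$ permutes the good classes. Now Lemma 2(b) gives $H_n(g)=\Lambda_D(t_g)$. \hfill\textbf{QED to Theorem A}

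\section{Lifting Moonshine I: The prime 2}

In this section and the next we prove Theorem B. Let $(T_g)$ be a two-sided module for $G$. The coefficients of $T_g$ are rational virtual characters, so $T_g$ depends only on the conjugacy class of $\langle g\rangle$. By (H1) and (H3), $\Lambda_D(T_g)$ is a rational number with the same property.

We use the $q$-expansion principle in the following standard form \cite{Ka}, \cite[Ch.~13]{KM}.

\medskip\noindent\textbf{Lemma 3.} \textit{Let $f$ be a weakly holomorphic modular function for some $\Gamma_0(L')$, whose Fourier coefficients at $\infty$ are integers of a number field. Let $(E,Z)\in Y_0(L')(\overline\Q_2)$. Suppose that $E$ has good ordinary reduction, and that the 2-part of $Z$ lies in the formal group of $E$. Then $f(E,Z)\in\cO_2$.}\medskip

Indeed, the pairs whose subgroup has multiplicative 2-part form a smooth curve over $\Z_2$. Its special fibre is irreducible, and the Tate curve with its subgroup $\mu_{L'}$ is a point of it. So $f$ has no pole along that fibre.

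\medskip\noindent\textbf{Theorem 1.} \textit{Let $g\in G$ have odd order. Then $\Lambda_D(T_\bullet)$ satisfies Brauer's condition at $(2,g)$. So does $\frac12\Lambda_D(T_\bullet)$, unless $d$ divides the order of $g$.}

\medskip\noindent\textit{Proof.} Let $P$ be a Sylow 2-subgroup of $C_G(g)$. As $z$ runs over $P$, both $m=m_{gz}$ and the odd part of $L_{gz}$ are constant. We may assume $(\frac Dm)\ne0$. Apply \eqref{lift2} to each $T_{gz}$ at its own level. Then use (H3) to pass to a common level $L$. This gives
\begin{equation}\label{two}
\tfrac12\Lambda_D(T_{gz})=\Big(\frac Dm\Big)\frac{2^{-\omega}}{\sqrt D}\sum_{\xi\in X}\big(T_{gz}(\xi)-T^*_{gz}(\xi)\big),
\end{equation}
where $X$ is the set of Heegner triples of level $L$ with $\delta_E=+\sqrt D$. This set does not depend on $z$.

Since $D\equiv1\pmod8$, we can embed $\overline\Q$ in $\overline\Q_2$ so that $\sqrt D\in1+4\Z_2$. Let $\xi=(E,Z,\delta)\in X$. The curve $E$ has good ordinary reduction, because 2 splits in $\Q(\sqrt D)$. On its formal group, $(\delta-1)/2$ acts as multiplication by $(\sqrt D-1)/2\in2\Z_2$. So the torsion of the formal group is $E^+$, which contains the 2-part of $Z$. This property is unaffected by the 3-isogeny that occurs when $m=3$. Thus Lemma 3 applies at $\xi$.

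For an irreducible character $\rho$ of $P$, consider
$$f_\rho=\frac1{|P|}\sum_{z\in P}\overline{\rho(z)}\,T_{gz}\,.$$
Its Fourier coefficients are cyclotomic integers, because those of $T_\bullet$ restrict to virtual characters of $\langle g\rangle\times P$. Hence $f_\rho(\xi)\in\cO_2$. In other words, $z\mapsto T_{gz}(\xi)$ is an $\cO_2$-linear combination of characters of $P$. The module is two-sided, so the same holds for $z\mapsto T^*_{gz}(\xi)$.

As $\sqrt D$ is a 2-adic unit, it remains to absorb the factor $2^{-\omega}$. The involutions $W_\ell$, for $\ell$ an odd divisor of $L$, form a group of order $2^\omega$. It acts on $X$ by $E\mapsto E/Z[\ell]$ and preserves the summand of \eqref{two}.

Suppose $W_\ell$ fixes $\xi$, with $\ell>1$. Then $E$ has an endomorphism $\lambda$ with kernel $Z[\ell]$, whose square has kernel $E[\ell]$. By (H2), $\lambda^2=\pm\ell$. Since $\lambda\in\Q(\sqrt{-d})$, this forces $\lambda^2=-\ell$ and $\ell=d$. So every orbit has size $2^\omega$ or $2^{\omega-1}$, and the smaller size occurs only if $d$ divides the order of $g$. \hfill\textbf{QED to Theorem 1}

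\section{Lifting Moonshine II: The odd primes}

Fix an odd prime $p$. Let $\F=\overline\F_p$, and let $\W$ be its ring of Witt vectors. We sort the terms of \eqref{lift3} according to their reductions modulo $p$. For the facts about deformations and integral models used below, see \cite{DR,KM}.

Let $\bar E$ be an elliptic curve over $\F$ with an endomorphism $\delta$ satisfying $\delta^2=D$. Its deformation ring is $\W[[x]]$. For $f\in\W[[x]]$ put
$$S_\delta(f)=\sum_E\frac{f(E)}{\delta_E}\,,$$
where $E$ runs over the deformations to characteristic 0 to which $\delta$ lifts.

Suppose $p\mid D$. Then $1+\delta$ has degree $1-D$, which is prime to $p$. So it is an automorphism of the $p$-divisible group of $\bar E$. By the Serre--Tate theorem it induces an automorphism $x\mapsto y(x)$ of $\W[[x]]$.

\medskip\noindent\textbf{Lemma 4.} \textit{If $p\mid D$, then $S_\delta(f)\in\W$. Its reduction modulo $p$ is, up to sign,}
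\begin{equation}\label{res}
\mathrm{Res}_{x=0}\ f\,\frac{d(x+y)}{y-x}\,,
\end{equation}
\textit{computed in $\F((x))$. This holds for any choice of the coordinate $x$.}

\medskip\noindent\textit{Proof.} The deformations to which $\delta$ lifts are the zeros of $y-x$ in the open unit disc. The series $y-x$ is nonzero modulo $p$. Otherwise the universal deformation in characteristic $p$ would have complex multiplication, although its $j$-invariant is transcendental. By Weierstrass preparation, $y-x$ is a unit times a distinguished polynomial $\Phi$.

At a fixed point $E$, the tangent space of the disc is $\mathrm{Lie}(E)\otimes\mathrm{Lie}(E^\vee)$. An automorphism acts on the first factor directly, and on the second by the inverse of its dual. So, replacing the automorphism by its inverse if necessary,
$$y'(E)=\frac{1+\delta_E}{1-\delta_E}\,,\qquad\text{whence}\qquad\frac{1+y'(E)}{y'(E)-1}=\frac1{\delta_E}\,.$$
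Thus the zeros of $\Phi$ are simple, and $S_\delta(f)$ is the sum of the residues in the disc of the differential in \eqref{res}.

Write that differential as $f_1\,dx/\Phi$ with $f_1\in\W[[x]]$. By Lagrange interpolation, the sum of its residues is the coefficient of $x^{\deg\Phi-1}$ in the remainder of $f_1$ modulo $\Phi$. This lies in $\W$. It reduces to \eqref{res}, because $\Phi\equiv x^{\deg\Phi}\pmod p$. \hfill\textbf{QED to Lemma 4}

\medskip\noindent\textbf{Lemma 5.} \textit{Let $T$ and $T'$ have type $(L,m)$, with $p\nmid mL$. Then $\Lambda_D(T)$ is $p$-integral. If $T\equiv T'\pmod p$, then $\Lambda_D(T)\equiv\Lambda_D(T')\pmod p$.}

\medskip\noindent\textit{Proof.} By the $q$-expansion principle, $T$ and $(T-T')/p$ are regular functions on $Y_0(m^2L)$ over $\Z_p$. If $p\nmid D$, each of their terms in \eqref{lift3} is integral.

Let $p\mid D$. By (H2), the triples with a given reduction $(\bar E,Z,\delta)$ correspond bijectively to the deformations of $\bar E$ to which $\delta$ lifts. The subgroup $Z$ lifts uniquely. For $m=3$, so does a pair of subgroups of order 3 exchanged by $\delta$. Each of our two functions therefore defines an element $f\in\W[[x]]$, and these triples contribute $S_\delta(f)$. Now apply Lemma 4. \hfill\textbf{QED to Lemma 5}\medskip

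Next we let $p$ divide the level. As usual, $U_p\sum a_jq^j=\sum a_{pj}q^j$.

\medskip\noindent\textbf{Lemma 6.} \textit{Let $T$ have type $(Lp,m)$. Then $\Lambda_D(T)$ is $p$-integral for every $D$. The function $T+pU_pT$ has type $(L,m)$, and}
\begin{equation}\label{rep}
\Lambda_D(T+pU_pT)=\Lambda_D(T)+\chi(p)\,p\,\Lambda_{p^2D}(T).
\end{equation}

\noindent\textit{Proof.} The special fibre of the Deligne--Rapoport model of $Y_0(m^2Lp)$ has two components, which are exchanged by $W_p$. Since $T$ is $W_p$-invariant and has integral $q$-expansion, it has no pole along either. The model is normal, so $T$ is regular on it. This proves integrality when $p\nmid D$.

Let $p\mid D$. Fix the reduction $(\bar E,Z[L],\delta)$ of the underlying triple of level $L$.

Suppose $\bar E$ is ordinary. The triples in which $Z[p]$ is the canonical subgroup contribute $S_\delta(f)$ for some $f\in\W[[x]]$, because $\delta$ automatically preserves that subgroup. The remaining triples with ordinary reduction are the $W_p$-images of triples of this kind.

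Suppose $\bar E$ is supersingular. Let $x$ and $x'$ be deformation coordinates for $E$ and $E/Z[p]$. Modulo $p$, the completed local ring of the model is a node. The function $x$ is a parameter on one branch and $x'$ on the other, and each vanishes to order $p$ on the opposite branch. By successive approximation, first modulo $p$ and then $p$-adically, we can write
$$T=f(x)+f'(x'),\qquad f\in\W[[x]],\quad f'\in\W[[x']].$$
A deformation $(E,\delta)$ has $p+1$ subgroups of order $p$ stable under $\delta$ if $\delta/p$ is an endomorphism of $E$. Otherwise it has exactly one, as $\delta$ is then a nonzero nilpotent on $E[p]$. So $f$ contributes $S_\delta(f)+S_{\delta/p}(f)$, the second term being absent if $\delta/p\notin\mathrm{End}(\bar E)$. Both terms are integral: by Lemma 4, or trivially if $p\nmid D/p^2$. The same argument applied to $E/Z[p]$ treats $f'$. This proves integrality.

The trace of $T$ from level $m^2Lp$ to level $m^2L$ is $T+pU_p(T|W_p)=T+pU_pT$, and it has type $(L,m)$. Its value at a triple is the sum of $T$ over all $p+1$ subgroups of order $p$.

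Now take a triple $(E,Z,\delta')$ of level $Lp$ and discriminant $p^2D$, with form $[pA,B,C]$. Then $p\mid B$ and $p\mid AC$. The curve $E/Z[p]$ has form $[A,B,pC]$. So $\delta=\chi(p)\delta'/p$ is an endomorphism of at least one of $E$ and $E/Z[p]$.

The first case gives a triple of level $L$ and discriminant $D$, together with an arbitrary subgroup of order $p$. The second case is the $W_p$-image of the first. Both hold exactly when $(E,Z,\delta)$ is a triple of level $Lp$. Write $\Sigma_D$ for the sum in \eqref{lift3} without its prefactor. By inclusion--exclusion,
$$\chi(p)\,p\,\Sigma_{p^2D}(T)=2\,\Sigma_D(T+pU_pT)-\Sigma_D(T).$$
Since $\omega$ is larger by one at level $Lp$, this is \eqref{rep}. \hfill\textbf{QED to Lemma 6}\medskip

For example, $t_{\mathrm{3A}}+3U_3t_{\mathrm{3A}}$ differs from $t_{\mathrm{1A}}$ by a constant. At $D=-7$, \eqref{rep} becomes $H_1(\mathrm{1A})=H_1(\mathrm{3A})-3H_8(\mathrm{3A})$, or $90=0-3(-30)$.

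It remains to treat $p=m=3$.

\medskip\noindent\textbf{Lemma 7.} \textit{Let $T$ have type $(L,3)$, and put $v(\tau)=T(\tau/3)$. Then $v^3$ has type $(L,1)$ and is congruent to $T$ modulo 3. The number $\Lambda_D(T)$ is 3-integral, and $\Lambda_D(T)\equiv\Lambda_D(v^3)\pmod3$.}

\medskip\noindent\textit{Proof.} The first assertion is clear. The values $v(\alpha_Q)$ are 3-integral, because their cubes are.

Let $3\nmid D$. By (H1), $\sum\chi(B)v(\alpha_Q)=a\sqrt D$ for a 3-integral rational number $a$. Cubing gives
$$\sum\chi(B)v(\alpha_Q)^3\equiv a^3D\sqrt D\equiv\Big(\frac D3\Big)a\sqrt D\pmod3,$$
as required.

Let $3\mid D$, so that $\Lambda_D(T)=0$. It suffices to show that the residue \eqref{res} vanishes for $f=v^3$. We work in characteristic 3. If $v$ transforms by $\kappa^\epsilon$, then $v^3=F^3\Delta^\epsilon$, where $F=v/\eta^{8\epsilon}$ is a weakly holomorphic form for $\Gamma_0(L)$ with integer coefficients. After trivialising the Hodge bundle we may regard $F$ and $\Delta$ as elements of $\F[[x]]$.

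The differential $\theta=d\log\Delta$ does not depend on the trivialisation, because $3\mid12$. On the Tate curve it is $E_2\,dq/q=dq/q$. This has two consequences.

First, $\theta$ corresponds to the Hasse invariant under the Kodaira--Spencer isomorphism. It therefore vanishes to order $j-1$, where $j=1$ if $\bar E$ is ordinary and $j=2$ if it is supersingular. So we can choose the coordinate to make $\Delta^\epsilon=a(1+x^j)$ with $a\in\F^\times$.

Second, a cyclic isogeny of degree $\ell$ prime to 3 multiplies $\theta$ by $\ell$. This is seen on the Tate curve, since $X_0(\ell)$ is irreducible modulo 3. The degree of $1+\delta$ is $1-D\equiv1\pmod3$, so $x\mapsto y$ preserves $\theta$. Hence
$$1+y^j=(1+x^j)(1+w)\qquad\text{with}\quad dw=0 .$$

If $w=0$ then $y=-x$, and the differential in \eqref{res} is zero. Otherwise
$$v^3\,\frac{d(x+y)}{y-x}=\frac{aF^3}{w}\,(x+y)^{j-1}d(x+y)=d\left(\frac{aF^3(x+y)^j}{j\,w}\right).$$
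An exact differential has no residue. \hfill\textbf{QED to Lemma 7}

\medskip\noindent\textbf{Theorem 2.} \textit{For odd $p$, every $\Lambda_D(T_g)$ is $p$-integral. If $g$ has order prime to $p$ and $z\in C_G(g)$ has order $p$, then $\Lambda_D(T_{gz})\equiv\Lambda_D(T_g)\pmod p$.}

\medskip\noindent\textit{Proof.} Integrality is contained in Lemmas 5, 6 and 7. We have $T_{gz}\equiv T_g\pmod p$, as for any integer-valued virtual character. By (H3) we may take the 2-parts of the two levels to be equal. Let $T_g$ have type $(L,m)$. There are two cases.

If $T_{gz}$ has type $(Lp,m)$, then Lemmas 6 and 5 give
$$\Lambda_D(T_{gz})\equiv\Lambda_D(T_{gz}+pU_pT_{gz})\equiv\Lambda_D(T_g)\pmod p.$$
Otherwise $p=3$, $m=1$, and $T_{gz}$ has type $(L,3)$. Then Lemmas 7 and 5 give $\Lambda_D(T_{gz})\equiv\Lambda_D(v^3)\equiv\Lambda_D(T_g)\pmod 3$. \hfill\textbf{QED to Theorem 2}\medskip

When $p^2\nmid|C_G(g)|$, the conclusion of Theorem 2 is Brauer's condition at $(p,g)$. It is unaffected by a factor $\frac12$. Theorems 1 and 2 together therefore prove Theorem B.

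\section{Why the Mathieu group?}

By Theorem A and Lemma 1, Theorem B applies to the $H_n$. Table 3 of \cite{Ga} lists the 22 pairs $(p,g)$ with $p$ dividing $|C_{M_{24}}(g)|$. The only one with $p$ odd and $p^2\mid|C_{M_{24}}(g)|$ is $(3,1\mathrm A)$. There Brauer's condition amounts to
$$H_n(\mathrm{1A})\equiv H_n(\mathrm{3B})\pmod3,\qquad 2H_n(\mathrm{1A})+H_n(\mathrm{3A})\equiv3H_n(\mathrm{3B})\pmod{27}$$
(see \cite[\S3]{Ga}). The first of these is a case of Theorem 2. The second is the one congruence which our argument does not explain.

Theorem 1 also gives the evenness property, whose proof in \cite{Ga} uses computed multiplicities for $n\le288$. Let $\rho$ be a real irreducible character. Split the inner product $\langle\frac12H_n,\rho\rangle$ according to the conjugacy class of the odd part $g$ of the group element. If $d$ does not divide the order of $g$, that class contributes a 2-adic integer, by Theorem 1. If it does, the class contributes half of a 2-adic integer, and $g$ has order 7, 15, 21 or 23. Such a $g$ is not conjugate to $g^{-1}$, and the two classes contribute equally. Hence $\rho$ has even multiplicity in $H_n$.

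For a non-real $\rho$, the multiplicity can be odd only when $8n-1$ is 7, 15 or 23 times a square. These are the values singled out by the discriminant property of \cite{CDH,CHM}. The proof of Theorem 1 shows why: only for these can an odd Atkin--Lehner involution fix a Heegner point.

\medskip\noindent\textit{Proof of Theorem C.} If (iii) holds, then the $t_g$ form a two-sided module for $P$, as in Lemma 1. So Theorems A and B give (i). Clearly (i) implies (ii).

Assume (ii). For $D=-7$ the set $X$ in \eqref{two} has a single element $\xi$. Put $c(g)=t_g(\xi)$. The coefficients of $t_g$ and $1/t_g$ are virtual characters of any permutation group. So by Lemma 3, as in the proof of Theorem 1, $c$ is an $\cO_2$-linear combination of characters of $P$. Theorem A can be rewritten as
$$2^{k(g)/2}=c(g)^2-\sqrt{-7}\;c(g)\cdot\tfrac12H_1(g).$$
Hence $2^{k(g)/2}$ is such a combination too. It is integer-valued and depends only on $\langle g\rangle$, so it is a virtual character. \hfill\textbf{QED to Theorem C}\medskip

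Gannon asks whether the symmetry might extend to $\mathrm{Co}_0$ or to $2^{12}{:}M_{24}$. The first expression in \eqref{tg} makes sense for all $g\in\mathrm{Co}_0$. However, $t_{-1}=\eta(2\tau)^{48}/\eta(\tau)^{24}\eta(4\tau)^{24}$ is its own Fricke transform, whereas $t_1^*\equiv0\pmod2$. So the fermions are not two-sided for any subgroup containing $-1$. Correspondingly, $\frac12\Lambda_{-7}(t_g)$ takes the values 45 and 0 at $g=1$ and $g=-1$, which no virtual character does. The mechanism behind Mathieu Moonshine thus extends to neither group.

It does apply to other groups. Let $G=\mathrm{PSL}_2(47)$, of order $2^4\cdot3\cdot23\cdot47$, act on the 48 points of the projective line. The cycle shapes are $1\cdot47$, $1^223^2$, and $\ell^{48/\ell}$ for $\ell\mid24$. Define $t_g$ by the eta quotient in \eqref{tg}, and $L,m$ as in the Introduction.

Newman's criterion for eta quotients gives invariance under $\Gamma_0(2Nh)$. For shape $1^223^2$ we have $t_g=t_{\mathrm{23A}}^2$. For shape $1\cdot47$, the involution $W_{47}$ multiplies $t_g=u(\tau)u(47\tau)$ by $(\frac2{47})=1$, because $u(24\tau)$ has character $(\frac2\cdot)$. The rest of the proof of Lemma 1(b) carries over, once $2^{k(g)/2}$ is known to be a virtual character.

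At odd primes this follows from $2^{24}\equiv2\pmod{47}$, $2^{24}\equiv4\pmod{23}$ and $2^{3j}\equiv2^j\pmod3$. On a Sylow 2-subgroup $P$, each value $2^{k(z)/2}$ is divisible by $|C_P(z)|$. At $(2,g)$ with $g$ of order 3, the function is the permutation character of $\Z/8\Z$ on its subsets. So by Theorem B, every $\frac12\Lambda_D(t_g)$ with $d\ne23,47$ is a virtual character of $\mathrm{PSL}_2(47)$, as is every $\Lambda_D(t_g)$.

\section{Speculations}

Nothing in this section is proved.

The first question is how far the hypothesis $p^2\nmid|C_G(g)|$ in Theorem B can be relaxed. When $p$ splits, the argument of Section 4 suggests that it is unnecessary. The difficulty lies at the supersingular points, where one needs \eqref{res} modulo higher powers of $p$. A version modulo 27 would account for the remaining congruence for $M_{24}$.

The second concerns Umbral Moonshine. Each Niemeier root system determines an eta quotient through its Coxeter element \cite{CDH}. For $A_1^{24}$ this is $t_1$, and the constant $t_1t_1^*=4096$ is the order of the glue code. For $A_2^{12}$ and $D_4^6$ the corresponding constants are 729 and 64, which are again the orders of the glue codes. We expect that the role of the Niemeier lattice, as opposed to its root system, is always to make a weight 0 module two-sided. Something further will be needed to produce the faithful representations of groups such as $2.M_{12}$.

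Finally, there is the vertex algebra. No K3 surface appears in our argument, and the $H_n$ arise as values of a graded trace, not as its coefficients. This may be why natural modules for all of $M_{24}$ have been so hard to find. Formula \eqref{main} indicates what such a module should be made from: one term for each ideal class, built from 24 fermions and the Golay code.

\end{document}
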